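\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\Zp{{\mathbb Z}_p}
\def\Fp{{\mathbb F}_p}
\def\U{{\mathcal U}}
\def\A{{\mathcal A}}
\def\Tor{\operatorname{Tor}}
\def\eop{\hfill$\square$\medskip}

\begin{document}

\title[Embedding free solvable Lie algebras and pro-$p$ groups]
{On embedding free solvable Lie algebras and pro-$p$ groups in finitely
presented solvable ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, a free solvable Lie algebra of finite rank embeds
in a finitely presented solvable Lie algebra of the same derived length.
The same holds for free solvable pro-$p$ groups when $p$ exceeds a bound
depending only on the derived length.
\end{abstract}

\maketitle

{\bf 1. Introduction.} Let $F$ be a free Lie algebra or a free pro-$p$
group of finite rank, and $F^{(l)}$ the $l$-th term of its derived series.
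Does $F/F^{(l)}$ embed in a finitely presented solvable Lie algebra
(respectively, pro-$p$ group)? Can this be done without raising the derived
length? Finite presentability is meant in the class of all Lie algebras or
all pro-$p$ groups, so the finitely many relations have to imply
solvability.

For $l=2$ the answers are classical. G.~Baumslag \cite{b73} and
V.N.~Remeslennikov \cite{r73} embedded every finitely generated metabelian
group in a finitely presented metabelian group. Baumslag \cite{b77} then
proved this for Lie algebras of characteristic different from $2$, and
Remeslennikov \cite{r79} for pro-$p$ groups. R.M.~Bryant and J.R.J.~Groves
\cite{bg} characterized the finitely presented metabelian Lie algebras.
Embeddings in metabelian Lie algebras and pro-$p$ groups of type $FP_n$ were
obtained in \cite{gk,kp}.

These proofs work with modules over Noetherian commutative rings. For
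$l\ge3$ the corresponding rings are neither commutative nor Noetherian, and,
as far as we know, both questions were open already for $l=3$. We answer
them for all $l$, apart from finitely many positive characteristics for
each $l$.

Fix a rank $d\ge1$. The iterated wreath products $W_l$ are defined by taking
$W_0$ trivial and
$$W_{l+1}=\U(W_l)^d\rtimes W_l\qquad\mbox{or}\qquad
W_{l+1}=\Zp[[W_l]]^d\rtimes W_l,$$
for Lie algebras and for pro-$p$ groups respectively. Here $\U$ denotes the
universal enveloping algebra. Fix also $n\ge2$, put $\mu(m)=3(n+1)m^2$, and
let $\mu^l$ be the $l$-th iterate of $\mu$.

\medskip
{\bf Theorem 1.} {\it Let the ground field have characteristic $0$ or
characteristic $p>\mu^l(1)+1$. Then the Lie algebra $W_l$ and the free
solvable Lie algebra of rank $d$ and derived length $l$ embed in a finitely
presented Lie algebra that is solvable of derived length at most $l$,
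positively graded, and of type $FP_n$.}

\medskip
{\bf Theorem 2.} {\it Let $p>\mu^l(1)+1$. Then the pro-$p$ group $W_l$ and
the free solvable pro-$p$ group of rank $d$ and derived length $l$ embed as
closed subgroups in a finitely presented pro-$p$ group that is solvable of
derived length at most $l$ and of type $FP_n$.}
\medskip

Baumslag's idea in \cite{b77} is to let the squares of the variables, as
well as the variables, act on a polynomial ring. We let all forms of bounded
degree act on the symmetric algebra of an infinite-dimensional module. The
resulting homology is built from a bounded number of tensor powers of that
module, and this permits an induction on $l$. For pro-$p$ groups the
symmetric algebra is replaced by the exterior algebra, where even forms have
integral exponentials.

\medskip
{\bf Corollary 1.} {\it In characteristic $0$ there is a finitely presented
Lie algebra of derived length $3$ with no nilpotent ideal of finite
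codimension. For all sufficiently large $p$ there is a finitely presented
pro-$p$ group of derived length $3$ that is not an extension of a nilpotent
group by a group of finite rank.}

\medskip
{\bf Corollary 2.} {\it Let $L$ be a finitely generated Lie algebra of
characteristic $0$ with a series of ideals
$L=L_0\supseteq\dots\supseteq L_l=0$. Suppose that each $L_j/L_{j+1}$ is
abelian and is torsion-free as a $\U(L/L_j)$-module. Then $L$ embeds in a
finitely presented solvable Lie algebra of derived length at most $l$ and of
type $FP_n$.}

\bigskip
{\bf 2. Proofs.} The first two lemmas serve both theorems. They use the
following notation:

$E$, a vector space of arbitrary dimension over a field $k$;

$\A(E)$, either the symmetric algebra $S(E)$, in which case $\varepsilon=1$,
or the exterior algebra $\Lambda(E)$, in which case $\varepsilon=2$;

$m\ge1$ and $0\le i\le m$, integers;

$D=D(E)=\bigoplus_{r=1}^m\A^{\varepsilon r}(E)$;

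$X=\A(E)^{\otimes i}$, identified with the algebra $\A(E^i)$;

$f_j$, the copy of $f\in D$ in the $j$-th factor of $X$, and
$\sigma(f)=f_1+\dots+f_i$.

The elements $\sigma(f)$ are central in $X$, so $\sigma$ makes $X$ a module
over $S(D)$. Put
$$K_t(E)=\Tor_t^{S(D)}(k,X).$$
This is the $t$-th homology of the Koszul complex $\Lambda^*(D)\otimes X$.
The complex and its homology are graded by the degree in $E$.

The next lemma is similar to the dimension-independent bounds for syzygies
of invariants due to H.~Derksen \cite{der} and A.~Snowden \cite{sn}. Its
case $t=0$ is the classical argument with polarized power sums.

\medskip
{\bf Lemma 1.} {\it If $k$ has characteristic $0$ or greater than $m$, then
$K_t(E)$ vanishes in all degrees greater than $3m^2(t+1)$.}

\medskip
{\bf Proof of Lemma 1.} Write $K_t=K_t(E)$ and $c=3m^2$. If $i=0$, then
$K_t=\Lambda^t(D)$ lies in degrees at most $2mt$. So let $i\ge1$.

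Take $a\in\A^\varepsilon(E)$. The power sums
$a_1^r+\dots+a_i^r=\sigma(a^r)$, $1\le r\le i$, are zero in the algebra
$K_0=X/\sigma(D)X$. By Newton's formulas, so are the elementary symmetric
functions of the commuting elements $a_1,\dots,a_i$. Hence $a_j^i=0$ in
$K_0$ for each $j$. Since $i!$ is invertible, polarization shows that the
$j$-th copy of $\A^{\varepsilon i}(E)$ has zero image in $K_0$. Thus $K_0$
vanishes in degrees greater than $e=m(2m-1)$. Note that $e+2\le c$.

Let $t\ge1$, and suppose that the lemma holds for smaller indices. The
Koszul complex consists of free $X$-modules, and its differential becomes
zero after applying $k\otimes_X-$. So there is a spectral sequence of graded
spaces
$$\Tor_s^X(k,K_u)\ \Longrightarrow\ \Lambda^{s+u}(D).$$
Over a symmetric or an exterior algebra, $k$ has a graded free resolution
whose $s$-th term is generated in degree $s$. Therefore, for $u<t$, the
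space $\Tor_s^X(k,K_u)$ lies in degrees at most $c(u+1)+s$.

Consider the term $k\otimes_XK_t$. No differential leaves it. The
differentials entering it start at the positions $(s,t-s+1)$ with $s\ge2$,
and these lie in degrees at most $c(t-s+2)+s\le ct+2$. What survives is a
subspace of $\Lambda^t(D)$, and so lies in degrees at most $2mt\le ct$.
Consequently $K_t$ is generated over $X$ in degrees at most $ct+2$. Koszul
homology is annihilated by $\sigma(D)$, so $K_t$ is a $K_0$-module. It
therefore vanishes in degrees greater than $ct+2+e$, and
$ct+2+e\le c(t+1)$. \eop

{\bf Lemma 2.} {\it Let $k$ have characteristic $0$ or greater than
$\mu(m)$, and let $t\le n$. Then the functor $K_t(E)$ is a direct summand of
a finite direct sum of the functors $E^{\otimes j}$, $0\le j\le\mu(m)$. The
splitting also commutes with the action of $\mathfrak{gl}(E)$.}

\medskip
{\bf Proof of Lemma 2.} By Lemma 1, only the degrees $j\le\mu(m)$ occur in
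$K_t(E)$. Let $C$ be the multilinear part of degree $j$ of the Koszul
complex for $E=k^j$. It is a complex of finite-dimensional modules over the
symmetric group $\Sigma_j$. As the characteristic is not $2$, symmetric and
exterior powers are the ordinary and the sign-twisted coinvariants of tensor
powers. So substitution of vectors for the $j$ letters identifies the part
of degree $j$ of the Koszul complex for any $E$ with
$C\otimes_{k\Sigma_j}E^{\otimes j}$.

The algebra $k\Sigma_j$ is semisimple. Hence the homology of this part is
$H_t(C)\otimes_{k\Sigma_j}E^{\otimes j}$, and $H_t(C)$ is a direct summand
of a free $k\Sigma_j$-module of finite rank. \eop

{\bf Proof of Theorem 1.} We use the Magnus embedding for Lie algebras, a
case of A.L.~Shmelkin's theorem \cite{shm}: if $F$ is free of rank $d$ and
$N$ is an ideal, then $F/[N,N]$ embeds in $\U(F/N)^d\rtimes F/N$. An
inclusion $F/N\subseteq W_l$ gives $\U(F/N)\subseteq\U(W_l)$. By induction,
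$F/F^{(l)}$ embeds in $W_l$, and it is enough to embed $W_l$.

Let $G$ be a positively graded Lie algebra and $V$ a non-negatively graded
$G$-module. Call the pair $(G,V)$ {\it $m$-finite} if
$$\dim H_q(G,V^{\otimes i})<\infty\qquad
\mbox{for }0\le q\le n,\quad 0\le i\le m .$$
The case $i=0$ implies that $G$ is finitely presented and of type $FP_n$.
Indeed, a minimal graded presentation of $G$ has $\dim H_1(G,k)$ generators
and $\dim H_2(G,k)$ relations, and the $q$-th term of a minimal graded free
resolution of $k$ has rank $\dim H_q(G,k)$. By the K\"unneth formula, two
$m$-finite pairs $(G_1,V_1)$ and $(G_2,V_2)$ give an $m$-finite pair
$(G_1\times G_2,V_1\otimes V_2)$.

Theorem 1 follows from the case $m=1$ of the next assertion, which we prove
by induction on $l$, for all $m$ at once.

\smallskip
$(*)$ {\it In characteristic $0$ or $p>\mu^l(m)+1$, there are an $m$-finite
pair $(G,V)$ with $G^{(l)}=0$, an embedding $W_l\subseteq G$, and a vector
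$v\in V$ such that the map $\U(W_l)\to V$, $u\mapsto uv$, is injective.}
\smallskip

For $l=0$ take $G=0$, $V=k$ and $v=1$. To prove $(*)$ for $l+1$ and $m$,
take the data $G,V,v$ that it gives for $l$ and $\mu(m)$. Let $E=V^d$, with
the grading shifted up by one, and let $\A(E)=S(E)$. Regard the $G$-module
$D=D(E)$ as an abelian Lie algebra, and put
$$R=D\rtimes G .$$
The algebra $R$ acts on $S(E)$: the elements of $D$ act by multiplication,
and those of $G$ by derivations. The gradings of $G$ and $E$ make $R$
positively graded and $S(E)$ a non-negatively graded $R$-module.

An element $f\in D$ acts on $X=S(E)^{\otimes i}$ as $\sigma(f)$. Thus
$H_t(D,X)=K_t(E)$, and the Hochschild--Serre spectral sequence takes the
form
$$H_s(G,K_t(E))\ \Longrightarrow\ H_{s+t}(R,X).$$
By Lemma 2, for $t\le n$ the $G$-module $K_t(E)$ is a direct summand of a
finite sum of modules $V^{\otimes j}$, $j\le\mu(m)$. So the terms with
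$s+t\le n$ are finite-dimensional, and $(R,S(E))$ is $m$-finite. Hence the
pair
$$\widetilde G=R\times G,\qquad \widetilde V=S(E)\otimes V$$
is $m$-finite too, and $\widetilde G^{(l+1)}=0$.

By means of $v$, identify the base $B=\U(W_l)^d$ of $W_{l+1}$ with a
$W_l$-submodule of $E\subseteq D$. Embed $W_{l+1}=B\rtimes W_l$ in
$\widetilde G$ by
$$(b,w)\mapsto((b,w),w).$$
By the Poincar\'e--Birkhoff--Witt theorem, multiplication identifies
$\U(W_{l+1})$ with $S(B)\otimes\U(W_l)$. Derivations annihilate $1\in S(E)$,
so
$$hu\cdot(1\otimes v)=h\otimes uv\qquad
\mbox{for }h\in S(B),\ u\in\U(W_l).$$
This map is a tensor product of two injective maps. So $1\otimes v$ is the
required vector, and $(*)$ is proved. \eop

{\bf Proof of Theorem 2.} In this proof subgroups are closed, maps are
continuous, tensor products are completed, and homology is profinite
homology (see \cite[Chapters 6 and 7]{rz}). A {\it lattice} is a
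torsion-free abelian pro-$p$ group, that is, a product of copies of $\Zp$.
Tensoring with a lattice is exact. Hence a tensor product of injective maps
between lattices is injective. We write $\overline V=V/pV$.

If $F$ is a free pro-$p$ group of rank $d$ and $N$ is a normal subgroup,
then $F/[N,N]$ embeds in $\Zp[[F/N]]^d\rtimes F/N$. This is the pro-$p$
Magnus embedding \cite{r79}. As before, it reduces the theorem to the case
of $W_l$.

Let a pro-$p$ group $G$ act on a lattice $V$. Call $(G,V)$ {\it $m$-finite}
if the groups $H_q(G,\overline V^{\otimes i})$ are finite for $0\le q\le n$
and $0\le i\le m$. The groups $H_q(G,\Fp)$ count the generators, the
relations, and the ranks in a minimal resolution. So such a group $G$ is
finitely presented and of type $FP_n$. The K\"unneth formula again shows
that a product of $m$-finite pairs is $m$-finite.

We need one abelian example. Let $p>m$ and $Y=\Zp[[y]]$. Let the basis
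elements $t_1,\dots,t_m$ of $T_m=\Zp^m$ act on $Y$ by multiplication by
$1+y,\dots,1+my$. On $\overline Y^{\otimes i}=\Fp[[y_1,\dots,y_i]]$, the
element $t_c-1$ acts as $\sum_{r=1}^ic^re_r$, where $e_r$ are the elementary
symmetric functions. For $i\le m$, the matrix $(c^r)_{1\le c,r\le i}$ is
invertible modulo $p$. So the module of coinvariants is
$\Fp[[y_1,\dots,y_i]]/(e_1,\dots,e_i)$, which is finite. By Nakayama's
lemma, $\overline Y^{\otimes i}$ is finitely generated over the Noetherian
ring $\Fp[[T_m]]$. Thus $(T_m,Y)$ is $m$-finite.

Now let $\A=\Lambda$. For a lattice $E$ of finite rank, form $\Lambda(E)$
and $D(E)$ over $\Zp$. An element $f\in D(E)$ is a sum of monomials $g_a$ of
positive even degree. These are central and have square zero, so
$$\exp f=\sum_{j\ge0}f^j/j!=\prod_a(1+g_a)$$
belongs to $\Lambda(E)$. Thus the additive group $D(E)$ acts on $\Lambda(E)$
by multiplication by exponentials, naturally in $E$.

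An arbitrary lattice $E$ is the inverse limit of its torsion-free quotients
$E_\alpha$ of finite rank. We define $\Lambda^j(E)$,
$\Lambda(E)=\prod_j\Lambda^j(E)$, $D(E)$ and $\exp$ by passing to this
limit. If a pro-$p$ group $H$ acts on $E$, then the pro-$p$ group
$D(E)\rtimes H$ acts on the lattice $\Lambda(E)$.

\medskip
{\bf Lemma 3.} {\it Let $p>\mu(m)+1$. If $(H,E)$ is $\mu(m)$-finite, then
the pair $(D(E)\rtimes H,\Lambda(E))$ is $m$-finite.}

\medskip
{\bf Proof of Lemma 3.} Put $D=D(E)$ and
$X=\overline{\Lambda(E)}^{\,\otimes i}$, where $i\le m$. We first show that,
for lattices $E$ of finite rank, there is a natural isomorphism
\begin{equation}\label{iso}
H_t(D,X)\cong K_t(\overline E),\qquad t\le n .
\end{equation}

Let $\Omega=\Fp[[D]]$, and write $[f]$ for the image of $f\in D$ in
$\Omega$. Then $\Omega$ is the power series ring in the elements $[f]-1$,
where $f$ runs over a homogeneous basis of $D$. Filter $\Omega$ by giving
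$[f]-1$ the weight $\deg f$. Since
$$[f+f']-1=([f]-1)+([f']-1)+([f]-1)([f']-1),$$
the filtration does not depend on the basis, and the associated graded ring
is naturally $S(D(\overline E))$. Filter $X$ by degree. For homogeneous $f$,
the element $[f]-1$ acts on $X$ as $\exp\sigma(f)-1$, which is $\sigma(f)$
plus terms of higher degree. So the associated graded module is the module
$X$ of Lemma 1 for the space $\overline E$.

The bar complex, with terms $\Omega^{\otimes t}\otimes X$, is now filtered
by open subgroups. Its associated graded complex is the bar complex of
$S(D(\overline E))$ with coefficients in $X$. We get a spectral sequence,
natural in $E$, that starts with the spaces $K_t(\overline E)$ and converges
to $H_t(D,X)$ by compactness. Its $r$-th differential, $r\ge1$, lowers $t$
by $1$ and raises the degree by $r$.

Let $\zeta\in\Zp$ be a root of unity of order $p-1$. Multiplication by
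$\zeta$ is an automorphism of $E$. It acts on the part of degree $j$ of the
spectral sequence as $\zeta^j$. Hence the $r$-th differential is zero unless
$p-1$ divides $r$. In the latter case its target has degree at least
$p-1>\mu(m)$. By Lemma 1, such a target is zero if its homological index is
at most $n$.

So for $t\le n$ the graded space associated with $H_t(D,X)$ is
$K_t(\overline E)$. Only the degrees $0\le j\le\mu(m)<p-1$ occur in it, and
the corresponding eigenvalues $\zeta^j$ are distinct. The eigenspaces of
$\zeta$ therefore split the filtration of $H_t(D,X)$. This splitting is
natural, because scalars commute with all linear maps. This proves
(\ref{iso}).

Now let $E$ be the given lattice. Profinite homology commutes with inverse
limits of groups and modules. Apply (\ref{iso}) and Lemma 2 to the quotients
$E_\alpha$, and pass to the limit. We find that, for $t\le n$, the group
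$H_t(D,X)$ is a direct summand of a finite sum of tensor powers
$\overline E^{\otimes j}$, $j\le\mu(m)$. The group $H$ permutes the
quotients $E_\alpha$, so by naturality this is a splitting of $H$-modules.
Hence $H_s(H,H_t(D,X))$ is finite for $s+t\le n$. The
Lyndon--Hochschild--Serre spectral sequence completes the proof. \eop

Theorem 2 is the case $m=1$ of the following assertion, which we prove by
induction on $l\ge1$.

\smallskip
$(**)$ {\it If $p>\mu^l(m)+1$, then there are an $m$-finite pair $(G,V)$
with $G^{(l)}=1$, an embedding $W_l\subseteq G$, and a vector $v\in V$ such
that the map $\Zp[[W_l]]\to V$, $u\mapsto uv$, is injective.}
\smallskip

For $l=1$ take $G=T_m^d$, $V=Y^{\otimes d}$ and $v=1$. The group $W_1=\Zp^d$
is generated by the $d$ copies of $t_1$.

To prove $(**)$ for $l+1$ and $m$, take the data $G,V,v$ for $l$ and
$\mu(m)$. Put
$$H=G\times T_{\mu(m)},\qquad E=(V^d\otimes Y)\oplus Y .$$
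The $H$-module $E^{\otimes j}$ is a finite direct sum of modules
$V^{\otimes h}\otimes Y^{\otimes j}$ with $h\le j$. By the K\"unneth
formula, $(H,E)$ is $\mu(m)$-finite. By Lemma 3, the pair
$$\widetilde G=(D(E)\rtimes H)\times G,\qquad
\widetilde V=\Lambda(E)\otimes V$$
is $m$-finite. Since $l\ge1$, we have $H^{(l)}=1$ and
$\widetilde G^{(l+1)}=1$.

By means of $v$, identify $B=\Zp[[W_l]]^d$ with a $W_l$-submodule of $V^d$.
For $b\in B$ put
$$\varphi(b)=\sum_{j\ge0}(b\otimes y^j)\wedge y^j\ \in\ \Lambda^2(E).$$
The series converges, since $y^j\to0$. The map $\varphi$ is additive,
continuous and $W_l$-equivariant. So we have a homomorphism
$$W_{l+1}=B\rtimes W_l\to\widetilde G,\qquad
(b,w)\mapsto((\varphi(b),w),w),$$
under which
$$bw\cdot(1\otimes v)=\exp\varphi(b)\otimes wv .$$
As a lattice, $\Zp[[W_{l+1}]]=\Zp[[B]]\otimes\Zp[[W_l]]$. The map
$u\mapsto u(1\otimes v)$ is thus the tensor product of the injective map
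$\Zp[[W_l]]\to V$ and the map
$$\eta\colon\Zp[[B]]\to\Lambda(E),\qquad
b\mapsto\exp\varphi(b)=\prod_{j\ge0}\bigl(1+(b\otimes y^j)\wedge y^j\bigr).$$
It remains to show that $\eta$ is injective. This will also imply that
$W_{l+1}\to\widetilde G$ is injective.

The lattice $E$ is the product of the lattices $V^d\otimes y^j$ and
$\Zp y^j$, $j\ge0$. Fix $r\ge0$. Project $\Lambda(E)$ onto the component
that has degree $1$ in each of the $2r$ factors with $j<r$, and degree $0$
in the other factors. This component is $(V^d)^{\otimes r}$, and the image
of $\exp\varphi(b)$ in it is $b^{\otimes r}$.

Regard an element $\nu$ of the kernel of $\eta$ as a $\Zp$-valued measure on
$B$. Since $B^{\otimes r}\to(V^d)^{\otimes r}$ is injective,
$$\int_Bb^{\otimes r}\,d\nu(b)=0\quad\mbox{in }B^{\otimes r}
\qquad\mbox{for all }r\ge0 .$$
Write $B$ as a product of copies of $\Zp$, with coordinates $x_a$. Then
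$\nu$ annihilates all polynomials in the $x_a$. As $\Zp$ is torsion-free,
$\nu$ annihilates all finite products of binomial coefficients
$\binom{x_a}{j_a}$. By Mahler's theorem, these products span a dense
submodule of the continuous functions $B\to\Zp$. Hence $\nu=0$. This proves
$(**)$ and Theorem 2. \eop

{\bf Proof of Corollary 1.} Apply Theorem 1 or Theorem 2 to
$W_3=B_3\rtimes(B_2\rtimes W_1)$, where $B_2$ and $B_3$ are the bases of the
wreath products. Let $N$ be an ideal of finite codimension in the resulting
algebra, or a normal subgroup of the resulting group with quotient of finite
rank. The abelian subalgebras (subgroups) $B_2$ and $B_3$ have infinite
dimension (rank). So $N$ contains non-trivial elements $b\in B_2$ and
$c\in B_3$.

The module $B_3$ is free over $k[b]$ in the first case, and is a product of
copies of $\Zp[[b-1]]$ in the second. So the iterated commutators $b^jc$,
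respectively $(b-1)^jc$, are all non-trivial. Hence $N$ is not nilpotent.
\eop

{\bf Proof of Corollary 2.} By Theorem 1, it is enough to embed $L$ in $W_l$
for some $d$. We use induction on $l$. Put $A=L_{l-1}$ and $Q=L/A$, and let
$I$ be the augmentation ideal of $\U(L)$. The $Q$-module $M=I/AI$ is
finitely generated. The map $x\mapsto x+AI$ is a derivation $L\to M$. It is
injective on $A$, because $\U(L)$ is free over $\U(A)$ and therefore
$A\,\U(L)/AI\cong A/[A,A]=A$.

Since $Q$ is solvable, $\U(Q)$ is obtained from $k$ by forming differential
polynomial rings and unions of chains. So it is a left and right Ore domain.
Clearing denominators, we embed the quotient of $M$ by its torsion submodule
in $\U(Q)^d$ for some $d$. The module $A$ is torsion-free, so the resulting
derivation $L\to\U(Q)^d$ is still injective on $A$. Thus $L$ embeds in
$\U(Q)^d\rtimes Q$. By induction, after increasing $d$, we have
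$Q\subseteq W_{l-1}$. Hence $L\subseteq W_l$. \eop

{\bf Remark.} The bound on $p$ does not depend on the rank, and no attempt
was made to optimize it. Some bound is unavoidable in this construction. If
$i=p\le m$, then the multiplication map $\A(E)^{\otimes p}\to\A(E)$ sends
every $\sigma(f)$ to zero. So $K_0(E)$ maps onto $\A(E)$, and Lemma 1 fails.
We do not know whether Theorems 1 and 2 hold for small $p$. Nor do we decide
whether every finitely generated, recursively presented solvable Lie algebra
embeds in a finitely presented solvable one.

\end{document}
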